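\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Proba}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Sharp regularity of the time constant for last passage percolation on complete directed acyclic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C(\nu)$ be the time constant of last passage percolation on the complete directed acyclic graph with i.i.d.\ weights of law $\nu$ on $\{-\infty\}\cup\R$. Terlat proved strict monotonicity, continuity and analyticity results for weights bounded from above, the first and the last requiring an atom at the top of the support. We remove these assumptions. The map $C$ is strictly increasing wherever it is neither zero nor infinite. It is $1$-Lipschitz for the quadratic Wasserstein distance, and we give a necessary and sufficient condition for its convergence along a weakly convergent sequence. Where it is positive, it is analytic in $\nu$ under an exponential moment, and under a second moment for lattice or spread-out laws. For general laws, no subexponential moment suffices for analyticity.
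\end{abstract}

\section{Introduction}

Attach a weight $X_{i,j}$ to each pair of integers $i<j$, the weights being i.i.d.\ with law $\nu$ on $[-\infty,\infty)$. A path is an increasing sequence of integers, and its weight is the sum of the weights of its edges. Let $W_{i,j}$ be the largest weight of a path from $i$ to $j$, with $W_{i,i}=0$, and let $W_n=W_{0,n}$. We denote by $\mathcal M_1$ the set of laws other than $\delta_{-\infty}$. For $\nu\in\mathcal M_1$, the \emph{time constant} is the almost sure limit
\begin{equation}\label{eq:defC}
C(\nu)=\lim_{n\to\infty}\frac{W_n}{n}=\lim_{n\to\infty}\frac1n\max_{0\le j\le n}W_j .
\end{equation}
Write $M_\nu$ for the essential supremum of $\nu$ and $m_2(\nu)=\int x_+^2\,d\nu$. The time constant vanishes exactly when $M_\nu\le0$, and it is infinite exactly when $m_2(\nu)=\infty$. These facts go back to \cite{FKMR,FMS} and are recovered below.

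The regularity of $C$ was first studied for the Barak--Erd\H{o}s graph, that is, for $\nu=(1-p)\delta_{-\infty}+p\delta_1$. Using the infinite-bin model of Foss and Konstantopoulos \cite{FK}, Mallein and Ramassamy \cite{MR19,MR21} showed that the time constant is then analytic in $p\in(0,1]$, but not at $p=0$. Foss, Konstantopoulos and Pyatkin \cite{FKP} described its dependence on the positions of two atoms. We refer to \cite{survey} for a survey. The most general results that we know of are those of Terlat \cite[Theorems 1.1, 1.3, 1.6 and 1.7]{T}:
\begin{itemize}
\item For $M>0$, $C$ is strictly increasing on the set of laws on $[-\infty,M]$ that have an atom at $M$.
\item If $\nu_n\to\nu$ weakly and $M_{\nu_n}\to M_\nu<\infty$, then $C(\nu_n)\to C(\nu)$.
\item If $M>0$ and $\mu$ is a law on $[-\infty,M)$, then $p\mapsto C((1-p)\mu+p\delta_M)$ is analytic on $(0,1]$. For finitely many atoms, $C$ is analytic in their masses as long as the largest atom is charged.
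\end{itemize}
The proofs rest on renovation events built from edges of maximal weight, which have no analogue for unbounded weights. In this article we determine how far each of the three statements extends.

Strict monotonicity holds with no hypothesis beyond the obviously necessary ones.

\begin{theorem}\label{thm:mono}
Let $\nu_1\neq\nu_2$ be two laws in $\mathcal M_1$, with $\nu_1$ stochastically dominated by $\nu_2$. Then $C(\nu_1)<C(\nu_2)$, unless both constants are zero or both are infinite.
\end{theorem}

Continuity is governed by the second moment. We set $(X-X')_+=0$ when $X=-\infty$.

\begin{theorem}\label{thm:cont}
\begin{enumerate}[label=(\roman*)]
\item If $X$ and $X'$ are defined on the same space and have laws $\nu,\nu'\in\mathcal M_1$, then $C(\nu)\le C(\nu')+\E[(X-X')_+^2]^{1/2}$.
\item Let $\nu_n\to\nu$ weakly in $\mathcal M_1$, with $m_2(\nu)<\infty$. Then $C(\nu_n)\to C(\nu)$ if and only if $m_2(\nu_n)\to m_2(\nu)$.
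\end{enumerate}
\end{theorem}

\begin{remark}
Positive Dirac masses show that the constant $1$ in (i) is optimal. It is suggested in \cite[Remark 1.5]{T} that $C$ might be weakly continuous on each set $\{C\le M\}$. This is not the case: the laws $(1-n^{-2})\delta_1+n^{-2}\delta_n$ converge to $\delta_1$ and have time constants at most $\sqrt2$, but by (ii) these constants do not tend to $1$.
\end{remark}

We now turn to analyticity. Let $\alpha\ge0$, and let $\G$ be $\R$ or a lattice $d\Z$. Let $\mathcal E_\alpha(\G)$ be the Banach space of complex measures $\sigma$ on $\{-\infty\}\cup\G$ with total mass zero and
\[
\|\sigma\|=\int(1+x_+^2)\,\e^{\alpha x_+}\,d|\sigma|<\infty .
\]
We call $\nu$ \emph{spread out} if some convolution power of $\nu|_\R$ is not singular with respect to Lebesgue measure.

\begin{theorem}\label{thm:analytic}
Let $\nu\in\mathcal M_1$ satisfy $M_\nu>0$ and $\int x_+^2\e^{\alpha x_+}d\nu<\infty$. Assume one of the following:
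\begin{enumerate}[label=(\alph*)]
\item $\alpha>0$ and $\G=\R$;
\item $\alpha=0$, $\G=\R$, and $\nu$ is spread out;
\item $\alpha=0$, and the real points of the support of $\nu$ generate a lattice $\G$.
\end{enumerate}
Then there is a holomorphic function on a neighbourhood of $0$ in $\mathcal E_\alpha(\G)$ whose value at $\sigma$ is $C(\nu+\sigma)$ whenever $\nu+\sigma$ is a probability measure.
\end{theorem}

Restricting $\sigma$ to a finite-dimensional subspace gives the following statement. Its first part contains the analyticity results of \cite{MR19,T}.

\begin{corollary}\label{cor:mixtures}
Let $\nu_1,\dots,\nu_k$ be laws on $[-\infty,\infty)$, and let $f(p_1,\dots,p_k)=C(\sum_ip_i\nu_i)$. If $\int\e^{\alpha x}d\nu_i<\infty$ for all $i$ and some $\alpha>0$, then $f$ is analytic at every point of the closed simplex where it is positive. If only $m_2(\nu_i)<\infty$ for all $i$, the same holds in the open simplex, provided that one of the $\nu_i$ is spread out or that all of them are carried by a common set $\{-\infty\}\cup d\Z$.
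\end{corollary}

It is natural to expect that a second moment is always enough. This is false, and the exponential moment in (a) cannot be replaced by any subexponential one.

\begin{theorem}\label{thm:counter}
Let $M>0$ be irrational. Let $\psi$ be a function on $\N=\{1,2,\dots\}$ with $\psi(x)\ge x^2$ and $\log\psi(x)=o(x)$. There is a law $\mu$ on $\N$ with $\int\psi\,d\mu<\infty$ such that
\[
p\mapsto C((1-p)\mu+p\delta_M)
\]
is analytic at no point of $(0,1)$. Such laws are generic, in the sense of Baire, for the distance $\int\psi\,d|\mu-\mu'|$.
\end{theorem}

\begin{remark}
For the same $\mu$ and any rational $M$, the function is analytic on $(0,1)$ by Corollary \ref{cor:mixtures}. The proofs explain this dichotomy. An edge of large weight $x$ competes with the path that it bypasses, and so probes a renewal measure at distance $x$. For complex parameters, this measure stays bounded in the lattice and spread-out cases, but it can grow exponentially when the weights are incommensurable. We do not decide analyticity at each individual law that is not lattice, is not spread out and has no exponential moment.
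\end{remark}

We use the max growth system of Foss, Konstantopoulos, Mallein and Ramassamy \cite{FKMR}, the triangular words of \cite{FKMR,T}, and renewal conditions of linear growth modelled on those of Foss, Martin and Schmidt \cite{FMS}. As in \cite{MR19,T}, exponential moments of words allow their probabilities to be continued to complex parameters. Cases (b) and (c) of Theorem \ref{thm:analytic} are analogous to Dobrushin's theorem on one-dimensional systems with slowly decaying interactions \cite{D}, and the idea of a cluster expansion on large blocks comes from its proof by Cassandro and Olivieri \cite{CO}. We combine it with a resummation of Dyson type, which gives a fixed point equation for the renewal measure of the front.

\subsection*{Organization of the paper}

In Section \ref{sec:MGS}, we cut the max growth system into blocks and derive the fixed point equation. Section \ref{sec:regularity} contains the proofs of Theorems \ref{thm:analytic}, \ref{thm:cont} and \ref{thm:mono}. From Section \ref{sec:MGS}, the last two only need Subsection \ref{subsec:MGS}. Theorem \ref{thm:counter} is proved in Section \ref{sec:counter}. Throughout, $K$ denotes a finite constant that may change from line to line.

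\section{The max growth system and an equation for its front}\label{sec:MGS}

\subsection{The max growth system}\label{subsec:MGS}

Let us first recall why the limits \eqref{eq:defC} exist. If $0<a<M_\nu$, the vertices that are joined to all the others by paths of edges of weight at least $a$ form a stationary ergodic set of positive density \cite{FK,survey}. Enumerate it as $\dots<t_0\le0<t_1<\cdots$. For $t_k\le n<t_{k+1}$ with $k\ge1$, we have $W_{t_1,t_k}\le W_n\le\max_{j\le n}W_j\le W_{t_0,t_{k+1}}$. Kingman's theorem then gives \eqref{eq:defC}, with $C(\nu)>0$. If $M_\nu\le0$, paths with two edges show that both limits are $0$.

When $M_\nu>0$, we may divide all weights by a median of $\nu$ conditioned on $(0,\infty)$. This divides $C$ by the same number and ensures that
\begin{equation}\label{eq:norm}
\nu([1,\infty))>0\quad\text{and}\quad\nu([-\infty,1])>0 .
\end{equation}

Let $(X^{(n)}_r)_{n,r\ge1}$ be i.i.d.\ with law $\nu$. The \emph{max growth system} (MGS) starts with one particle at $0$. If the particles are at $\lambda_1\ge\dots\ge\lambda_n$ before step $n$, this step adds a particle at $\max_{r\le n}(\lambda_r+X_r^{(n)})$. We call $r$ the \emph{rank} and $\lambda_1$ the \emph{front}, and we write $\lambda^{(n)}$ for the configuration after step $n$. Listing the weights $X_{i,n}$, $0\le i<n$, in decreasing order of $W_i$ identifies $\lambda^{(n)}$ with $W_0,\dots,W_n$; see \cite{FKMR}. Thus $\lambda_1^{(n)}/n\to C(\nu)$ almost surely.

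\begin{proposition}\label{prop:L2}
For all $\nu\in\mathcal M_1$, we have $C(\nu)\le m_2(\nu)^{1/2}$.
\end{proposition}

\begin{proof}
Assume that $m_2(\nu)<\infty$. Set
\[
\Psi(y)=\tfrac12\int(x-y)_+^2\,d\nu(x),\qquad V_n=\sum_r\Psi\big(\lambda^{(n)}_1-\lambda^{(n)}_r\big),
\]
with $\Psi(\infty)=0$. Let $D_n=\lambda_1^{(n)}-\lambda_1^{(n-1)}$ and $G_n(u)=\E[(D_n-u)_+\mid\lambda^{(n-1)}]$. Bounding a maximum by a sum gives, for $u\ge0$,
\[
G_n(u)\le-\sum_r\Psi'\big(\lambda^{(n-1)}_1-\lambda^{(n-1)}_r+u\big).
\]
The new particle contributes at most $\Psi(0)$ to $V_n$, so $V_n-V_{n-1}\le\Psi(0)-\int_0^{D_n}G_n(u)\,du$. The conditional expectation of this integral is $-\int_0^\infty G_n'G_n=G_n(0)^2/2$. Since $V_n\ge\Psi(0)=V_0$, we obtain $\sum_{k\le n}\E[G_k(0)^2]\le n\,m_2(\nu)$. By the Cauchy--Schwarz inequality, $\E\lambda_1^{(n)}=\sum_{k\le n}\E G_k(0)\le n\,m_2(\nu)^{1/2}$. Fatou's lemma concludes the proof.
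\end{proof}

The following finite graph forces a heaviest path through an edge of low weight. It is a version of the configuration used in the proof of \cite[Theorem 1.1]{T}. On the vertices $0,\dots,2k+1$, call \emph{heavy} the edges $(0,k+1)$, $(k,2k+1)$ and $(i,i+1)$ for $i\ne k$. Call the other edges \emph{light}. Every vertex lies on a path of heavy edges from $0$ to $2k+1$.

\begin{lemma}\label{lem:chains}
Give weight $b\ge1$ to the heavy edges and weight $x\in[-\infty,1)$ to the light ones. The path through all the vertices has weight $2kb+x$. Every other path from $0$ to $2k+1$ has weight at most $\max((k+1)b,(2k-1)b+x)$.
\end{lemma}

\begin{proof}
Consider the edge by which such a path leaves $[0,k]$. If it is heavy, the path has at most $k+1$ edges. If it is light, the path has at most $2k-1$ other edges.
\end{proof}

\subsection{Renewal structure of random words}

We shall use the following standard renewal argument several times. Let $(Y_n)_{n\in\Z}$ be i.i.d.\ symbols in a measurable alphabet. Let $\mathcal L$ and $\mathcal R$ be measurable sets of finite words that contain the empty word and are stable under concatenation. Assume that $\mathcal L$ is stable under taking prefixes and $\mathcal R$ under taking suffixes. A non-empty word of $\mathcal L\cap\mathcal R$ is \emph{good}. It is \emph{irreducible} if it is not the concatenation of two good words. An integer $t$ is a \emph{cut} if $Y_{t+1}\cdots Y_{t+n}\in\mathcal L$ and $Y_{t-n+1}\cdots Y_t\in\mathcal R$ for all $n\ge1$. The probabilities $l_n$ and $r_n$ that $Y_1\cdots Y_n$ belongs to $\mathcal L$ and to $\mathcal R$ decrease to limits $l_\infty$ and $r_\infty$. When $\mathcal R$ is not specified, it is the set of all words.

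\begin{lemma}\label{lem:words}
Assume that $l_\infty r_\infty>0$.
\begin{enumerate}[label=(\roman*)]
\item Every good word factors uniquely into irreducible words. The laws of $Y_1\cdots Y_n$, $n\ge1$, restricted to irreducible words, add up to a probability measure $\pi$ with finite mean length. Conditionally on $Y_1\cdots Y_n\in\mathcal L$ for all $n$, the sequence $Y_1Y_2\cdots$ is a concatenation of i.i.d.\ words of law $\pi$.
\item Assume also that $l_n$ and $r_n$ converge exponentially fast, and that $s(Y_1)\ge0$ has an exponential moment. Then the sum of $s$ over the symbols of a word has an exponential moment under $\pi$, with constants depending only on those in the assumptions.
\end{enumerate}
\end{lemma}

\begin{proof}
Split a good word at every position where both the prefix and the suffix are good. Each piece is a prefix of a word of $\mathcal L$ and a suffix of a word of $\mathcal R$, so it is good. Any factorization into good words uses only such positions, which gives unique factorization. Similarly, $0=t_0<\dots<t_k$ are exactly the cuts in $[0,t_k]$ if and only if the words ending at $0$ are in $\mathcal R$, those starting at $t_k+1$ are in $\mathcal L$, and the $k$ intermediate words are irreducible. Cuts have density $l_\infty r_\infty$ by ergodicity. Conditioning on $0$ being a cut and using Kac's formula, we get (i).

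Let $u_n=\Proba(Y_1\cdots Y_n\in\mathcal L\cap\mathcal R)$, and let $f_n$ be the probability that $Y_1\cdots Y_n$ is irreducible. The generating functions satisfy $u=1/(1-f)$. With $h=\lfloor n/2\rfloor$, we have $0\le l_hr_h-u_n\le(l_h-l_\infty)+(r_h-r_\infty)$. Hence $v(z)=(1-z)u(z)$ is holomorphic and bounded on a disc of radius larger than $1$, and $v(1)=l_\infty r_\infty$. Therefore $f=1-(1-z)/v$ has a bounded holomorphic extension to a disc around $1$, with controlled radius and bound. By Pringsheim's theorem, $f_n$ decays exponentially. Finally, the exponential moment of order $\theta$ in (ii) is at most $\sum_nf_n^{1/2}\,\E[\e^{2\theta s(Y_1)}]^{n/2}$.
\end{proof}

\subsection{Blocks}\label{subsec:blocks}

Until the end of Subsection \ref{subsec:analytic}, $\nu$ is as in Theorem \ref{thm:analytic} and satisfies \eqref{eq:norm}. We set $\eta=10^{-3}$. We shall choose constants $c$, $R$ and $L$ in this order, and then take $\sigma\in\mathcal E_\alpha(\G)$ small. The construction below applies, with uniform constants, to every weight law close enough to $\nu$ in total variation.

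\emph{Letters and syllables.} Let $\xi_n$ be the first rank $r$ with $X_r^{(n)}\ge1$. The \emph{letter} of step $n$ is $(X_1^{(n)},\dots,X^{(n)}_{\xi_n})$. Given all the letters, the remaining weights are i.i.d.\ with their original law. For a word of letters, $N$ denotes the number of letters and $H=\sum_j\xi_j$ the number of entries. The word is \emph{triangular} if $\xi_j\le j$ for all $j$. Since $\xi_n$ is geometric, Lemma \ref{lem:words} applies with $\mathcal L$ the set of triangular words. We call its irreducible words \emph{syllables}. For a syllable, $H\ge N$ has an exponential moment, so we can fix $c>0$ with $\E[\e^{3cN-1}]\le2/5$. In particular $3c<1$.

\emph{Phrases.} Fix $R\ge1$ such that
\begin{equation}\label{eq:R}
\nu([R,\infty))>0\quad\text{and}\quad\frac4{c^2}\int(x-R)_+^2\,\e^{\alpha x_+}d\nu<\eta .
\end{equation}
To do so, take $R=1$ if $M_\nu=1$, and let $R$ increase to $M_\nu$ otherwise. A syllable is \emph{special} if it consists of one letter, whose only entry is at least $R$. We apply Lemma \ref{lem:words} again, with syllables as symbols. Now $\mathcal L$ is the set of words in which, for every $s$, the first $s$ syllables contain at most $s/(3c)$ letters. The set $\mathcal R$ is defined by the same condition on the last $s$ syllables, together with the requirement that the last syllable be special. The probability that $s$ syllables contain more than $s/(3c)$ letters is at most $(2/5)^s$. Hence $l_n$ and $r_n$ converge exponentially fast, $l_\infty\ge1/3$, and $r_\infty$ is at least one third of the probability of $[R,\infty)$. We call the irreducible words \emph{phrases}. For a phrase, $H$ has an exponential moment.

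\emph{Blocks.} Let $L$ be a large integer. A \emph{block} is obtained by drawing a mark $L'$ uniformly in $\{L,L+1\}$ and concatenating independent phrases until there are at least $L'$ letters. The mark only serves to avoid periodicity. Set
\[
\Delta=cL,\qquad \ell=\lceil N/2L\rceil\le N/L .
\]
The \emph{shape} of a block records $L'$, the $\xi_j$, and which entries are at least $R$. The set of admissible shapes does not depend on the weight law. For the weight law $\nu+\sigma$, the law $\pi_\sigma$ of a block is $\frac12(\nu+\sigma)^{\otimes H}$ on each admissible shape. We use this formula to define $\pi_\sigma$ for complex $\sigma$.

\begin{lemma}\label{lem:tail}
If $L$ is large enough and then $\|\sigma\|$ is small enough, $\int_{\{\ell=n\}}\e^{6\|\sigma\|H}d|\pi_\sigma|\le2\eta^{n-1}$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Write $|\nu+\sigma|=Z\nu^*$, where $\nu^*$ is a probability measure close to $\nu$ and $Z\le\e^{\|\sigma\|}$. Then $|\pi_\sigma|=Z^H\pi^*$, where $\pi^*$ is the law of a block for $\nu^*$. A block has at most $L+1$ phrases. If $\ell=n\ge2$, its last phrase has more than $L(n-1)$ letters. So $\pi^*(\ell=n)\le\eta^{2(n-1)}$ for $L$ large. For this $L$ and small $\sigma$, we have $\int\e^{14\|\sigma\|H}d\pi^*\le4$. The Cauchy--Schwarz inequality gives the claim.
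\end{proof}

To \emph{run a block} from a position $S$, start with one particle at $S$, called the \emph{root}. At step $j\le N$, add a particle at
\[
\max\Big(z_j,\ \max_{r\le j}\big(\lambda_r+x_r^{(j)}\big)\Big).
\]
The weights $x_r^{(j)}$ with $r\le\xi_j$ are given by the $j$-th letter. Those with $\xi_j<r\le j$ are called \emph{inner weights}, and $z_j\in[-\infty,\infty)$ is an \emph{input}. The final front $S'$ is the \emph{end} of the block. Its \emph{sources} are the root and the first $N-1$ added particles, numbered $i=1,\dots,N$ in decreasing order of position.

\begin{lemma}\label{lem:geometry}
The following hold for all inner weights and inputs, where $\lambda$ is the configuration before step $j$.
\begin{enumerate}[label=(\roman*)]
\item The last particle is at $S'$, every source is at or below $S'-R$, and $S'-S\ge cN\ge\Delta\ell$.
\item We have $\lambda_{\xi_j}+1\ge S+cj+\frac23$, and source $i$ is at or below $S'-R-ci+\frac23$.
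\item $\sum_j\sum_{\xi_j<r\le j}|\sigma|\big((1+\lambda_{\xi_j}-\lambda_r,\infty)\big)\le3H\|\sigma\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the block have $k$ syllables, and let $F_s$ be the front after $s$ of them. Since syllables are triangular, an induction shows that $\lambda_{\xi_j}\ge F_{s-1}$ throughout syllable $s$, and that its particles are at or above $F_{s-1}+1$. The last syllable is special, so $S'\ge F_{k-1}+R$. As $k\ge3cN$, this proves (i).

If step $j$ belongs to syllable $s$, then $\lambda_{\xi_j}+1-S\ge s\ge\max(1,3cj)\ge cj+\frac23$. Suppose that source $i$ was created in syllable $k-t$, the root counting as syllable $0$. It lies at or below $S'-R-(t-1)$. Moreover $i$ is at most the number of letters in the last $\min(t+1,k)$ syllables. Hence $t-1\ge(3ci-2)_+\ge ci-\frac23$, which proves (ii).

Let $I_h=[S+h,S+h+1)$. Let $n_h$ be the final number of particles in $I_h$, and let $n'_h$ be the number of steps with $\lambda_{\xi_j}\in I_h$. Step $j$ creates a particle at or above $\lambda_{\xi_j}+1$. Therefore the $t$-th step that creates a particle in $I_h$ has $\xi_j\ge t$, and so does the $t$-th step with $\lambda_{\xi_j}\in I_h$. The root is alone in $I_0$. It follows that $\sum_hn_h^2\le1+2H$ and $\sum_h(n'_h)^2\le2H$. The sum in (iii) is thus at most
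\[
\sum_{d\ge0}|\sigma|((d,\infty))\sum_hn'_hn_{h-d}\le3H\|\sigma\|.\qedhere
\]
\end{proof}

\subsection{An equation for the renewal measure of the front}

Suppose that $\nu+\sigma$ is a probability measure, and use it as the weight law. By Lemma \ref{lem:words}, after conditioning the letters on an event of positive probability, the MGS is driven by i.i.d.\ blocks. Let $S_n$ be its front after $n$ blocks. Then
\begin{equation}\label{eq:LLN}
S_n-S_{n-1}\ge\Delta,\qquad \frac{S_n}n\to C(\nu+\sigma)\int N\,d\pi_\sigma\quad\text{a.s.}
\end{equation}
We define $U_\sigma=\sum_{n\ge0}\Proba(S_n\in\cdot)$.

At step $j$ of block $b$, the first $j$ ranks are occupied by the root and the particles of this block. The other ranks are occupied by the sources of earlier blocks. The corresponding weights are indexed by the \emph{outer edges} $e=(a,i,b,j)$, which lead from source $i$ of block $a<b$ to step $j$ of block $b$. They act on block $b$ as inputs. By Lemma \ref{lem:geometry}(ii), the weight of $e$ has no effect if it is at most
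\begin{equation}\label{eq:threshold}
u_e=R+c(i+j)+(\text{start of block }b)-(\text{end of block }a).
\end{equation}
This threshold is known before block $b$ is run. We may therefore replace the law of the weight of $e$ by $\delta_{-\infty}+\kappa_{u_e}$, where
\[
\kappa_u=\int_{(u,\infty)}(\delta_x-\delta_{-\infty})\,d(\nu+\sigma)(x).
\]

We now expand in the measures $\kappa_u$. A \emph{diagram} $\Gamma$ on $n\ge1$ blocks is a finite set of quadruples $(a,i,b,j)$ with $1\le a<b\le n$ and $i,j\ge1$. For $y\in[0,\infty)^{n-1}$, let $\mu_\Gamma^y$ be the distribution of the end of block $n$ in the following scheme. Here ``sampling'' means integrating in chronological order, so that the definition also makes sense for complex $\sigma$.
\begin{itemize}
\item The blocks are sampled from $\pi_\sigma$, restricted to $i\le N_a$ and $j\le N_b$ for all $(a,i,b,j)\in\Gamma$. The inner weights are sampled from $\nu+\sigma$.
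\item Block $1$ starts at $0$. Block $a+1$ starts at distance $y_a$ above the end of block $a$.
\item The weight of $e\in\Gamma$ is sampled from $\kappa_{u_e}$. The other outer edges have weight $-\infty$.
\end{itemize}
When $\nu+\sigma$ is a probability measure, the total variation of $\mu_\Gamma^y$ is at most $\prod_{e\in\Gamma}2(\nu+\sigma)((R+c(i+j),\infty))$. For fixed $n$, this is summable over $\Gamma$ because the second moment is finite. Also, $\mu_\Gamma^y$ is carried by $[n\Delta+\sum_ay_a,\infty)$. Hence
\begin{equation}\label{eq:expansion}
U_\sigma=\delta_0+\sum_\Gamma\mu_\Gamma^0,
\end{equation}
with absolute convergence on bounded sets.

A non-empty interval of $\{1,\dots,n\}$ is \emph{closed} if no edge of $\Gamma$ joins it to its complement. The diagram is \emph{primitive} if it has no proper closed interval. In particular, the diagram on one block is primitive. For a measure $U$ on $[0,\infty)$, set
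\begin{equation}\label{eq:Theta}
\Theta(\sigma,U)=\sum_{\Gamma\text{ primitive}}\int\mu_\Gamma^y\;U(dy_1)\cdots U(dy_{n-1}).
\end{equation}

\begin{proposition}\label{prop:dyson}
If $\nu+\sigma$ is a probability measure, then $U_\sigma$ is the only locally finite complex measure $U$ on $[0,\infty)$ such that
\begin{equation}\label{eq:dyson}
U=\sum_{k\ge0}\Theta(\sigma,U)^{*k}.
\end{equation}
\end{proposition}

\begin{proof}
The blocks of a closed interval receive no input from outside. They affect the other blocks only through their total displacement. Call a diagram indecomposable if no interval $\{1,\dots,a\}$ with $a<n$ is closed. Every diagram is a unique concatenation of indecomposable ones, and $\mu^0_\Gamma$ is the convolution of their measures. By \eqref{eq:expansion}, it is enough to show that the sum of $\mu_\Gamma^0$ over indecomposable diagrams is $\Theta(\sigma,U_\sigma)$.

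In an indecomposable diagram, a proper closed interval contains neither $1$ nor $n$. The union of two overlapping or adjacent closed intervals is closed. So the maximal proper closed intervals are disjoint and non-adjacent, and deleting them leaves a primitive diagram. Conversely, insert arbitrary diagrams, or nothing, into the gaps of a primitive diagram. The result is indecomposable, and its maximal proper closed intervals are the inserted ones. By \eqref{eq:expansion}, summing over the content of gap $a$ gives $U_\sigma(dy_a)$. This proves \eqref{eq:dyson} for $U_\sigma$.

The right-hand side of \eqref{eq:dyson} on $[0,t+\Delta)$ depends only on $U$ on $[0,t)$. Uniqueness follows by induction.
\end{proof}

\section{Regularity properties of the time constant}\label{sec:regularity}

\subsection{Analyticity}\label{subsec:analytic}

We solve \eqref{eq:dyson} by the implicit function theorem. Let $\mathcal A$ and $\mathcal B$ be the Banach spaces of locally finite complex measures on $\G\cap[0,\infty)$ with norms
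\[
\|U\|_{\mathcal A}=\int\e^{-\alpha y}d|U|,\qquad \|U\|_{\mathcal B}=\sup_{g\in\Z_+}\int_{[g\Delta,(g+1)\Delta)}\e^{-\alpha y}d|U| .
\]
The space $\mathcal A$ is a convolution algebra, and $\|U*V\|_{\mathcal B}\le2\|U\|_{\mathcal B}\|V\|_{\mathcal A}$. By \eqref{eq:LLN}, $\|U_0\|_{\mathcal B}\le1$. Let $\mathcal D$ be the space of complex measures on $\G\cap[\Delta,\infty)$ with norm $\int y\,d|\tau|$, and let $\mathcal D_0$ be its subspace of measures of mass zero.

\begin{proposition}\label{prop:convergence}
For $\|\sigma\|$ small and $\|U\|_{\mathcal B}<2$, formula \eqref{eq:Theta} defines a holomorphic map with values in $\mathcal D$, and $\Theta(\sigma,U)$ has mass $1$. There is a function $\varepsilon(t)$, tending to $0$ as $t\to\infty$, such that $\|\partial_U\Theta(0,U_0)V\|_{\mathcal D}\le\varepsilon(t)\|V\|_{\mathcal B}$ for all $V$ carried by $[t,\infty)$.
\end{proposition}

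\begin{proof}
\emph{Step 1: layouts.} A \emph{layout} consists of a primitive diagram $\Gamma$ on $n\ge2$ blocks, values $\ell_a$ for these blocks, and integers $g_a\ge0$ that restrict $y_a$ to $[g_a\Delta,(g_a+1)\Delta)$. We draw it on $\Z$ as follows. Block $a$ occupies $\ell_a$ consecutive sites, followed by $g_a$ empty sites. Consecutive sites of the same block are joined by a \emph{bond}. For $e=(a,i,b,j)\in\Gamma$, write $i=2Ls+i'$ and $j=2Lt+j'$ with $1\le i',j'\le2L$. Let $v$ lie $s$ sites to the left of the last site of block $a$, and let $v'$ lie $t$ sites to the right of the first site of block $b$. We represent $e$ by an \emph{arc} from $v$ to $v'$ with label $(i',j')$. By \eqref{eq:threshold} and Lemma \ref{lem:geometry}(i),
\[
u_e\ge\bar u_e:=R+c(i'+j')+\Delta(v'-v-1).
\]
Bonds and arcs are called \emph{links}. Every block meets an edge of $\Gamma$. Hence $n\le2|\Gamma|$, and the set $P$ of links, up to translation, determines the layout.

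\emph{Step 2: the contribution of a layout.} For $k=0,1$, let $G_k(u)=\int_{(u,\infty)}x^k\e^{\alpha x}d|\nu+\sigma|$. We bound the $\mathcal D$-norm of the contribution by taking absolute values in all integrations.

Sampling from $\kappa_{u_e}$ amounts to sampling $x_e>u_e$ and then keeping or discarding it, which costs a factor $2$. Every gap is spanned by an edge of $\Gamma$, so $\sum_ay_a\le\sum_ex_e$. We may thus insert the factor $\prod_a\e^{-\alpha y_a}\prod_e\e^{\alpha x_e}\ge1$. The end of block $n$ is at most $2\sum_ex_e$ plus the sum of the positive parts of all letter entries and inner weights. After using these two bounds, we relax the condition $x_e>u_e$ to $x_e>\bar u_e$.

An inner weight of rank $r$ at step $j$ has no effect if it is at most $u=1+\lambda_{\xi_j}-\lambda_r$. Before taking absolute values, we replace its law by $\delta_{-\infty}+\kappa_u$. The total variation of this measure lies between $1$ and $1+2|\sigma|((u,\infty))$. By Lemma \ref{lem:geometry}(iii), the product of these total variations over a block is at most $\e^{6\|\sigma\|H}$ along every trajectory. At this cost, the inner weights can be sampled from probability kernels, under which their positive parts have bounded mean. Given the shape of a block, the positive parts of its entries also have bounded mean under the normalization of $|\pi_\sigma|$. There are at most $\sum_aN_a^2\le K|P|^2$ entries and inner weights.

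By Lemma \ref{lem:tail}, block $a$ then contributes a factor $2\eta^{\ell_a-1}$. Each gap contributes a factor $2$. Since $G_0\le G_1$ on $[1,\infty)$, the contribution of the layout is at most
\begin{equation}\label{eq:layout}
K|P|^2\,4^n\,2^{|\Gamma|}\,\eta^{|P|-|\Gamma|}\sum_{e_0\in\Gamma}G_1(\bar u_{e_0})\prod_{e\in\Gamma\setminus\{e_0\}}G_0(\bar u_e)
\le K\sum_{e_0\in\Gamma}G_1(\bar u_{e_0})\prod_{f\in P\setminus\{e_0\}}w(f),
\end{equation}
where $w=2\eta$ for a bond and $w(e)=64\,G_0(\bar u_e)$ for an arc. In the same way, the term $n=1$ of \eqref{eq:Theta} has norm at most $K\sum_\ell\ell^2\eta^{\ell-1}$.

\emph{Step 3: connectedness.} Call two links adjacent if they share an endpoint or if their endpoints interlace. We claim that $P$ is connected for this relation. Let $Q$ be a component whose convex hull is shortest, and let $f\in P\setminus Q$. The endpoints of the links of $Q$ are all strictly inside $f$ or all strictly outside $f$. If one endpoint of $f$ lay between two consecutive endpoints of $Q$, then so would the other. The same would follow for the whole component of $f$, contradicting minimality. So the blocks in the hull of $Q$ form a closed interval. As $\Gamma$ is primitive, $Q=P$.

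\emph{Step 4: summation.} Consider all possible arcs whose span $[v,v']$ contains a given site. The sum of $G_0(\bar u_e)$ over them is
\[
\sum_{d\ge0}(d+2)\sum_{i',j'=1}^{2L}G_0\big(R+c(i'+j')+cLd\big)\le2\sum_{I,J\ge1}G_0\Big(R+\frac c2(I+J)\Big)\le\frac4{c^2}\int(x-R)_+^2\e^{\alpha x_+}d|\nu+\sigma| .
\]
In the first inequality we set $I=i'+2Ld_1$ and $J=j'+2Ld_2$, for the $d+1$ pairs with $d_1+d_2=d$. By \eqref{eq:R}, the right-hand side is at most $\eta$ for small $\sigma$. The span of a link adjacent to $f$ contains an endpoint of $f$. So the links adjacent to a given link have total weight at most $2(4+64)\eta\le1/\e$.

Let $T_h$ be the supremum, over the root, of the total weight of the trees of adjacent links of height at most $h$, the weight of the root being omitted. Then $T_0=1$ and $T_{h+1}\le\exp(T_h/\e)$, so $T_h\le\e$ for all $h$. Translate each layout so that $e_0$ starts at $0$, and use Step 3. The sum of \eqref{eq:layout} over all layouts is then at most
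\[
K\sum_{d\ge0}G_1(R+\Delta d)\le K\int x_+^2\e^{\alpha x_+}d|\nu+\sigma|\le K .
\]

\emph{Step 5: conclusion.} For a fixed layout and fixed shapes, the contribution to \eqref{eq:Theta} is a continuous polynomial in $(\sigma,U)$ with values in $\mathcal D$. The series converges absolutely and its partial sums are uniformly bounded. By Vitali's theorem, its sum is holomorphic.

If $n\ge2$, block $n$ receives an edge of $\Gamma$. Since $\kappa_u$ has mass zero, so does $\mu_\Gamma^y$. The term $n=1$ has the same mass as $\pi_\sigma$. This is a holomorphic function of the masses that $\nu+\sigma$ gives to $[-\infty,1)$, $[1,R)$ and $[R,\infty)$. It equals $1$ when they are non-negative, and hence identically.

Finally, $\partial_U\Theta(0,U_0)V$ is obtained by replacing one of the $n-1\le2^{n-1}$ factors $U_0$ by $V$. As $\|U_0\|_{\mathcal B}\le1$, the bound \eqref{eq:layout} applies with an extra factor $\|V\|_{\mathcal B}$. If $V$ is carried by $[t,\infty)$, only layouts with $(g_a+1)\Delta>t$ for some $a$ contribute. They form the tail of a convergent series.
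\end{proof}

The alternative (a), (b), (c) is used only in the next lemma.

\begin{lemma}\label{lem:stone}
The map $\tau\mapsto U_0*\tau$ is bounded from $\mathcal D_0$ to $\mathcal A$.
\end{lemma}

\begin{proof}
In case (a), $U_0\in\mathcal A$ and the claim is clear. Assume that $\alpha=0$.

\emph{Step 1: regeneration.} Take as symbols the blocks, together with the weights of all ranks $r>\xi_j$ at each of their steps. Let $\mathcal L$ be the set of words in which, for every $n$, the weights of the $n$-th step of the word satisfy $X_r^{(n)}\le R+cr$ for all $r>n$. By \eqref{eq:norm} and since $m_2(\nu)<\infty$,
\[
l_\infty=\prod_{r\ge2}\nu([-\infty,R+cr])^{r-1}>0 .
\]
The MGS does not use the weights $X_r^{(n)}$ with $r>n$. So we can condition on $0$ being a cut without changing $U_0$. An outer edge $e$ of rank $r$ has $u_e\ge R+cr$, by Lemma \ref{lem:geometry}(i). Hence outer edges that pass over a cut have no effect, and $(S_n)$ starts afresh at each cut. By Lemma \ref{lem:words}(i), $U_0$ is the convolution of a finite measure with $V=\sum_{k\ge0}\phi^{*k}$, where $\phi$ is the law of the displacement between consecutive cuts. This law has finite mean, by \eqref{eq:LLN} and Proposition \ref{prop:L2}.

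\emph{Step 2: non-degeneracy of $\phi$.} We claim that the real part of the support of $\nu$ is covered by countably many intervals $I$ with the following property. There is an interval $J$ with $\nu(J)>0$ such that
\begin{equation}\label{eq:ac}
\nu|_I*(\nu|_J)^{*n}\ll V\quad\text{for all large }n.
\end{equation}
Let $b$ be a point of the support of $\nu|_{[R,\infty)}$, and let $J$ be a small neighbourhood of $b$ in $[R,\infty)$. For $I=[1,\infty)$, consider the graph made of one edge with weight in $I$. For a real point $x<1$ of the support, consider instead the graph of Lemma \ref{lem:chains} with $(k-1)b+x>0$. Take its heavy weights in $J$, and its light weights in a small neighbourhood $I$ of $x$. In both cases the weights, listed as in the MGS, give a triangular word. The front advances by the sum of the nearest-neighbour weights, of which one lies in $I$ and the others in $J$.

Place many special letters with entries in $J$ before and after this word. We obtain a good word of syllables. Any further special letters are phrases by themselves, and every integer larger than $L^2$ is a sum of terms $L$ and $L+1$. So, whenever there are enough final letters, the word is a concatenation of blocks for a suitable choice of marks. Require that all other weights used in these steps be at most $1$, so that they have no effect, and that a cut follow. These requirements have positive conditional probability. This proves \eqref{eq:ac}.

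In case (c), let $x\in I$ and $b'\in J$ be atoms of $\nu$. Then $x+nb'$ is an atom of $V$ for all large $n$, so $x$ belongs to the group generated by the support of $\phi$. This group is therefore $\G$. In case (b), some convolution product of the measures $\nu|_I$ is non-singular. Since $V*V\ll V$, \eqref{eq:ac} shows that $V$ is non-singular, so $\phi$ is spread out.

\emph{Step 3: Wiener's lemma.} We finish by a classical argument of renewal theory; compare \cite{EFP,S}. Let $\mathsf m$ be the counting measure in case (c), and Lebesgue measure in case (b), on $\G\cap[0,\infty)$. For $\tau\in\mathcal D_0$, the total variation of $\mathsf m*\tau$ is at most $K\|\tau\|_{\mathcal D}$.

In case (c), let $f(z)=\sum_n\phi(\{nd\})z^n$, where $\G=d\Z$. The power series $(1-f(z))/(1-z)$ has summable coefficients and no zero in the closed unit disc. By Wiener's lemma, its reciprocal has summable coefficients. Thus $V$ is the convolution of $\mathsf m$ with a finite signed measure.

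In case (b), we may assume that $\phi$ is non-singular, because $V=(\sum_{j<k}\phi^{*j})*\sum_n\phi^{*nk}$. The finite signed measure $\rho=\delta_0-\phi+\phi((y,\infty))\,\mathsf m(dy)$ has Laplace transform $(1-\hat\phi(s))(1+1/s)$, which has no zero in $\{\re s\ge0\}$. The singular part $\phi_{\rm s}$ of $\phi$ has mass less than $1$. So $\delta_0-\phi_{\rm s}$ is invertible in $\mathcal A$, and $\rho=(\delta_0-\phi_{\rm s})*(\delta_0+h)$ with $h\in L^1(\R_+)$. By the Paley--Wiener theorem \cite[Chapter 2]{GLS}, $\delta_0+h$ is invertible in $\mathcal A$ as soon as its Laplace transform has no zero in $\{\re s\ge0\}$. Hence $V=\rho^{-1}*(\delta_0+\mathsf m)$ with $\rho^{-1}\in\mathcal A$. In both cases the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
The rescaling that leads to \eqref{eq:norm} only changes $\alpha$ and $\G$ and replaces the norm by an equivalent one. Let $\Theta_0=\Theta(0,U_0)$. For small $\tau\in\mathcal D_0$, set
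\[
U(\tau)=\sum_{k\ge0}(\Theta_0+\tau)^{*k}=U_0*\sum_{k\ge0}(U_0*\tau)^{*k},
\]
where the second equality follows from \eqref{eq:dyson}. By Lemma \ref{lem:stone}, $U(\tau)$ is a holomorphic function of $\tau$ with values in $\mathcal B$, of norm less than $2$. By Proposition \ref{prop:convergence}, the map $\Phi(\sigma,\tau)=\Theta(\sigma,U(\tau))-\Theta_0$ is holomorphic near $(0,0)$, takes values in $\mathcal D_0$, and vanishes at $(0,0)$. Its partial derivative in $\tau$ at this point is
\[
\mathcal K\tau=\partial_U\Theta(0,U_0)(U_0*U_0*\tau).
\]
If $\tau$ is carried by $[t,\infty)$, then $\mathcal K\tau$ is carried by $[t+\Delta,\infty)$ and $\|\mathcal K\tau\|_{\mathcal D}\le K\varepsilon(t)\|\tau\|_{\mathcal D}$. So $\|\mathcal K^n\|\le\prod_{j=1}^nK\varepsilon(j\Delta)$. The spectral radius of $\mathcal K$ is therefore zero, and $\mathrm{Id}-\mathcal K$ is invertible. The holomorphic implicit function theorem provides a holomorphic solution $\tau(\sigma)$ of $\tau=\Phi(\sigma,\tau)$ near $\sigma=0$.

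Set $\Theta_\sigma=\Theta_0+\tau(\sigma)$, and suppose that $\nu+\sigma$ is a probability measure. Then $U(\tau(\sigma))$ solves \eqref{eq:dyson}, so it equals $U_\sigma$. The Laplace transforms thus satisfy $\hat U_\sigma(s)(1-\hat\Theta_\sigma(s))=1$ for $s>0$. As $s\downarrow0$, $(1-\hat\Theta_\sigma(s))/s$ tends to $\int y\,d\Theta_\sigma$. By dominated convergence, $s\hat U_\sigma(s)$ tends to the reciprocal of the limit in \eqref{eq:LLN}. Hence
\[
C(\nu+\sigma)=\frac{\int y\,d\Theta_\sigma(y)}{\int N\,d\pi_\sigma}.
\]
The numerator is holomorphic in $\sigma$. So is the denominator, by Lemma \ref{lem:tail} and Vitali's theorem, and it does not vanish near $\sigma=0$.
\end{proof}

\subsection{Continuity}

The next lemma shows that a second moment carried by very large weights raises the time constant by a definite amount.

\begin{lemma}\label{lem:gain}
Let $\nu\in\mathcal M_1$, $a\in\R$, $L\in\N$ and $0<\kappa\le1/20$. Assume that
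\[
\Proba(W_\ell\ge a\ell\text{ for all }\ell\ge L)\ge\tfrac34\qquad\text{and}\qquad\sum_{\ell\ge L}\ell\,\nu\big(((a+1)\ell,\infty)\big)\ge\kappa .
\]
Then $C(\nu)\ge a+\kappa/2$.
\end{lemma}

\begin{proof}
Call a vertex $j$ fast if $W_{j,j+\ell}\ge a\ell$ for all $\ell\ge L$. By independent thinning, mark some of the edges of length $\ell\ge L$ and weight larger than $(a+1)\ell$. We can do so in such a way that an edge of length $\ell$ is marked with probability $q_\ell$, where $\sum_\ell\ell q_\ell=\kappa$. Select a marked edge $(i,j)$ if $j$ is fast and no other marked edge of length at least $j-i$ meets $[i-L,j+L]$. Given that the edge is marked, the first condition fails with probability at most $1/4$, and the second with probability at most $\sum_\ell5\ell q_\ell\le1/4$.

Selected edges are more than $L$ apart. By the ergodic theorem, they cover a fraction at least $\kappa/2$ of the line. On the event that $0$ is fast, go from $0$ through the successive selected edges that start after $L$, using heaviest paths in between. This gives $\limsup W_n/n\ge a+\kappa/2$.
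\end{proof}

In particular, $m_2(\nu)=\infty$ implies $C(\nu)=\infty$. Otherwise the lemma, with $\kappa=1/20$, $a=C(\nu)-\kappa/4$ and $L$ large, would give a contradiction.

\begin{proof}[Proof of Theorem \ref{thm:cont}]
For (i), we may assume that the right-hand side is finite. Then $X\le X'+(X-X')_+$. Put i.i.d.\ copies of $(X,X')$ on the edges. As $W_n$ is a non-decreasing subadditive function of the weights, the claim follows from Proposition \ref{prop:L2} applied to $(X-X')_+$.

For (ii), let $Z_n$ and $Z$ have laws $\nu_n$ and $\nu$, with $Z_n\to Z$ almost surely. Assume first that $m_2(\nu_n)\to m_2(\nu)$. If $M_\nu\le0$, then $0\le C(\nu_n)\le m_2(\nu_n)^{1/2}\to0$. Otherwise, let $0<b<M_\nu$. For large $n$, the laws of $Z_n\wedge b$ and $Z\wedge b$ have essential supremum $b$. Their time constants converge by Terlat's continuity theorem, recalled in the introduction. By (i) and the uniform integrability of $(Z_n)_+^2$,
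\[
\limsup_n|C(\nu_n)-C(\nu)|\le2\,\E[(Z-b)_+^2]^{1/2}.
\]
The right-hand side tends to $0$ as $b\uparrow M_\nu$.

Assume now that $m_2(\nu_n)\not\to m_2(\nu)$. By Fatou's lemma, we may pass to a subsequence along which $m_2(\nu_n)\ge m_2(\nu)+\gamma$ for some $\gamma>0$. Set
\[
A=C(\nu)+1,\qquad\kappa=\min\Big(\frac1{20},\frac\gamma{8A^2}\Big),\qquad a=C(\nu)-\frac\kappa4 .
\]
The variables $\inf_{n\ge k}Z_n$ increase to $Z$. By the implication just proved, one of them has time constant larger than $a$. By stochastic domination, the first assumption of Lemma \ref{lem:gain} holds for $\nu_n$, with the same $L$ for all large $n$. For this $L$ and large $n$,
\[
\sum_{\ell\ge L}\ell\,\Proba(Z_n>A\ell)\ge\frac12\int_L^\infty u\,\Proba(Z_n>Au)\,du=\frac{m_2(\nu_n)-\E[(Z_n)_+^2\wedge A^2L^2]}{4A^2}\ge\kappa .
\]
Since $a+1\le A$, Lemma \ref{lem:gain} gives $C(\nu_n)\ge C(\nu)+\kappa/4$.
\end{proof}

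\subsection{Strict monotonicity}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
Since $C(\nu_1)\le C(\nu_2)$, we may assume that $0<C(\nu_1)<\infty$. Then $m_2(\nu_1)<\infty$, and we may assume that $\nu_1$ satisfies \eqref{eq:norm}. Put on the edges i.i.d.\ copies of a pair $X\le X'$ with marginals $\nu_1$ and $\nu_2$. Let $W$ and $W'$ be the corresponding passage times. Call an edge \emph{open} if $X\ge1$.

We first find $N\ge1$, $\gamma>0$ and an event $E_0$ of positive probability, depending only on the edges in $[0,N]$, on which:
\begin{itemize}
\item every vertex of $[0,N]$ lies on an open path from $0$ to $N$;
\item $W'_{0,N}\ge W_{0,N}+\gamma$.
\end{itemize}
If $\Proba(1\le X<X')>0$, we can take $N=1$. Otherwise, the support of $(X,X')$ in $[-\infty,\infty)^2$ contains a point $(x,x')$ with $x<1$ and $x<x'$. Let $b$ be in the support of $\nu_1|_{[1,\infty)}$. Choose $k$ with $(k-1)b+x'>0$, and let $N=2k+1$. Then
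\[
\max((k+1)b,\,2kb+x)<2kb+x' .
\]
By Lemma \ref{lem:chains}, we can take for $E_0$ the event that the heavy edges are open with $X$ close to $b$, and that the light edges have $(X,X')$ close to $(x,x')$.

Next we force heaviest paths through $0$ and $N$, following the construction of renewal points in \cite{FMS}. For $a>0$, let
\[
E_+=\{W_{N,N+j}\ge\max(1,aj)\text{ for all }j\ge1\},\qquad E_-=\{W_{-j,0}\ge\max(1,aj)\text{ for all }j\ge1\}.
\]
With probability $\prod_{j\ge1}(1-\Proba(X<1)^j)>0$, every vertex beyond $N$ is reached from $N$ by an open path. Moreover $W_{N,N+j}/j\to C(\nu_1)>0$. So we can fix $a$ with $\Proba(E_+)>0$, and $\Proba(E_-)=\Proba(E_+)$ by symmetry. Let $E_\times$ be the event that every edge $(i,j)$ with $0$ or $N$ in its interior satisfies $X_{i,j}\le\max(1,a(j-i-N))$. There are at most $2\ell$ such edges of length $\ell$. Thus $\Proba(E_\times)>0$, by \eqref{eq:norm} and since $m_2(\nu_1)<\infty$. The four events depend on disjoint sets of edges, so their intersection $E$ has positive probability.

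On $E$, an edge with $0$ or $N$ in its interior can be replaced, without loss of $X$-weight, by a path through the points of $\{0,N\}$ that it skips. Consider the intervals $[tN,(t+1)N]\subset[0,n]$ for which the translate of $E$ by $tN$ occurs. Some heaviest path from $0$ to $n$ for the weights $X$ visits all their endpoints. Hence $W'_n\ge W_n+\gamma k_n$, where $k_n$ is the number of these intervals. The ergodic theorem gives $C(\nu_2)\ge C(\nu_1)+\gamma\Proba(E)/N$.
\end{proof}

\section{The case of laws supported by the integers and one irrational number}\label{sec:counter}

We fix an irrational $M>0$ and prove Theorem \ref{thm:counter}. We first compute the derivative of $C$ in the direction of a distant atom. We then show that its continuation to complex $p$ cannot grow subexponentially with the position of the atom. A Baire category argument concludes the proof.

\subsection{The response to a distant atom}

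Let $\mu$ be a finitely supported law on $\N$ with $\mu(\{1\})>0$. For $p\in(0,1)$, let $\nu_p=(1-p)\mu+p\delta_M$. The weights lie in $[m,mr_0]$, where $m=\min(1,M)$ is an atom of $\nu_p$ and $r_0$ is an integer. An edge whose weight is at most $m$ times its length can always be replaced by the nearest-neighbour path. This is the case for every edge longer than $r_0$.

We apply Lemma \ref{lem:words} to the symbols $Y_n=(X_{n-r,n})_{1\le r\le r_0}$. Let $\mathcal L$ be the set of words in which, for $n<r\le r_0$, the $r$-th entry of the $n$-th symbol is at most $mr$. Then $l_n=l_\infty>0$ for $n\ge r_0$. Passage times are additive at the cuts. The distance $N$ between consecutive cuts has an exponential moment, locally uniformly in $p$. For $i<j$, choose cuts $u\le i$ and $v\ge j$, and set
\[
D_{i,j}=W_{u,v}-W_{u,i}-W_{j,v}\ge m(j-i),\qquad J_x(p)=\sum_{\ell\ge1}\E[(x-D_{0,\ell})_+].
\]
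The value of $D_{i,j}$ does not depend on the choice of the cuts.

\begin{lemma}\label{lem:response}
For all integers $x\ge mr_0$ and all $t\in[0,1]$, with $K$ locally uniform in $p$,
\[
\big|C((1-t)\nu_p+t\delta_x)-C(\nu_p)-tJ_x(p)\big|\le Kt^2x^4 .
\]
\end{lemma}

\begin{proof}
Mark each edge independently with probability $t$, and raise the marked weights to $x$. Only edges of length at most $x/m$ matter; call them short. Raise the marked short edges of $[0,n]$ one at a time. Each operation increases $W_n$ by an amount in $[0,x]$. Let $(i,j)$ be such an edge, and let $u\le i$ and $v\ge j$ be the nearest cuts for the original weights. If $[u,v]\subset[0,n]$ and no other marked short edge meets $[u,v]$, the increase is exactly $(x-D_{i,j})_+$. Since $\E[v-u]\le Kx$, the second condition fails with probability at most $Ktx^2$. The expected number of marked short edges leaving a vertex is at most $Ktx$. Take expectations, divide by $n$, and let $n\to\infty$.
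\end{proof}

\begin{lemma}\label{lem:growth}
Let $p_0\in(0,1)$. There is no complex disc centred at $p_0$ on which, for all large integers $x$, the function $J_x$ extends holomorphically with $\sup|J_x|\le\e^{o(x)}$.
\end{lemma}

\begin{proof}
\emph{Step 1: a generating function.} Every $y\in\Z+M\Z$ is uniquely of the form $a+Mb$ with $a,b\in\Z$. Set $\chi(y)=\e^{-sy-\ii\theta b}$. Let $\E_p$ denote the expectation for one irreducible word, placed on $[0,N]$. Decompose $D_{i,j}$ at the cuts between $i$ and $j$. For $\re s>0$ and real $\theta$, Lemma \ref{lem:words} and stationarity give
\[
\sum_{\ell\ge1}\E[\chi(D_{0,\ell})]=F(p,s,\theta):=Q+\frac P{1-\varphi},
\]
where
\begin{gather*}
\varphi=\E_p[\chi(W_{0,N})],\qquad Q=\frac1{\E_pN}\,\E_p\sum_{0\le i<j\le N}\chi(D_{i,j}),\\
P=\frac1{\E_pN}\,\E_p\Big[\sum_{i=0}^{N-1}\chi(W_{0,N}-W_{0,i})\Big]\,\E_p\Big[\sum_{j=1}^N\chi(W_{0,N}-W_{j,N})\Big].
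\end{gather*}
The probability of a word is a constant times $p^h(1-p)^{r_0N-h}$ for some $h$. The arguments $y=a+Mb$ of $\chi$ in these three functions satisfy $0<y\le KN$ and $|b|\le N$. As $N$ has an exponential moment, $\varphi$, $P$ and $Q$ extend to bounded holomorphic functions on $\{|p-p_0|<\varepsilon,\ \re s>-\varepsilon,\ |\im\theta|<\varepsilon\}$ for some $\varepsilon>0$.

Let $\theta_k\in(-\pi,\pi]$ be congruent to $2\pi kM$ modulo $2\pi$. These points are distinct and dense. For $\re s>0$, Poisson summation gives
\[
\sum_{x\in\Z}(x-y)_+\e^{-sx}=\sum_{k\in\Z}\frac{\e^{-(s+2\pi\ii k)y}}{(s+2\pi\ii k)^2}.
\]
Hence, for real $p$,
\begin{equation}\label{eq:poisson}
\sum_{x\ge1}J_x(p)\,\e^{-sx}=\sum_{k\in\Z}\frac{F(p,s,\theta_k)}{(s+2\pi\ii k)^2}.
\end{equation}
For $\re s>1$ and complex $p$ near $p_0$, the quantities $|\varphi(p,s,\theta_k)|$ are bounded by a constant less than $1$, so the right-hand side is holomorphic. By Fourier inversion in $s$, all the $J_x$ extend holomorphically to a common neighbourhood of $p_0$. Suppose that the lemma is false. Then, for complex $p$ near $p_0$, the left-hand side of \eqref{eq:poisson} is holomorphic in $\{\re s>0\}$, and the identity holds for $\re s>1$.

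\emph{Step 2: the zeros of $1-\varphi$.} Words with $N=1$ and $W_{0,1}=1$, or $W_{0,1}=M$, have positive probability. So, on the set
\[
\Omega=\{\re s\ge0,\ |\im s|\le1\}\times[-\pi,\pi],
\]
the function $1-\varphi(p_0,\cdot,\cdot)$ vanishes only at $(0,0)$. Let $B$ be the coefficient of $M$ in $W_{0,N}$, and let $\rho(p)=\E_pB/\E_pW_{0,N}$. This function is analytic and positive on $(0,1)$. We have $\varphi(p,0,0)=1$ and $\partial_s\varphi(p_0,0,0)\ne0$. By the implicit function theorem, near $(p_0,0,0)$,
\[
1-\varphi=(s-\zeta(p,\theta))\,\omega(p,s,\theta),\qquad\zeta(p,0)=0,\qquad\partial_\theta\zeta(p,0)=-\ii\rho(p),
\]
with $\zeta$ and $\omega$ holomorphic. Choose a small bidisc $O$ around $(s,\theta)=(0,0)$. For $p$ close enough to $p_0$, the following hold:
\begin{itemize}
\item on $O$, $\omega$ and $P$ are bounded away from $0$, and $|\partial_\theta\zeta+\ii\rho(p_0)|\le\rho(p_0)/2$;
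\item on $\Omega\setminus O$, $1-\varphi$ is bounded away from $0$.
\end{itemize}
For the first point, note that $P(p_0,0,0)=\E_{p_0}N$. The second follows from compactness, from $|\varphi(p_0,s,\theta)|\le\e^{-m\re s}$, and from the equicontinuity of $\varphi$ in $p$.

The variable $B$ is at most the number of entries equal to $M$ in the word. By the ergodic theorem, this number has mean $pr_0\E_pN$. Thus $0<\rho(p)\le pr_0/m$ on $(0,1)$, and $\rho$ is not constant. Fix a complex $p$ close to $p_0$ with $\im\rho(p)\ne0$. For real $\theta$, we have $\re\zeta(p,\theta)=\theta\im\rho(p)+O(\theta^2)$. So there is $k_0$ such that $s_*=\zeta(p,\theta_{k_0})$ satisfies $\re s_*>0$ and $(s_*,\theta_{k_0})\in O$.

\emph{Step 3: a singularity at $s_*$.} By the bound on $\partial_\theta\zeta$, the chords of the curve $\theta\mapsto\zeta(p,\theta)$, for small real $\theta$, are non-zero and make an angle at most $\pi/6$ with the imaginary axis. Consequently $|s_*+u-\zeta(p,\theta)|\ge u/2$ for $u>0$. It follows that
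\[
|1-\varphi(p,s_*+u,\theta)|\ge\min(u,1)/K\qquad\text{for all }u>0,\ \theta\in[-\pi,\pi].
\]
The right-hand side of \eqref{eq:poisson} is therefore holomorphic in a neighbourhood of the open half-line $s_*+(0,\infty)$, and \eqref{eq:poisson} holds there. Take $s=s_*+u$, multiply by $u$, and let $u\downarrow0$. The left-hand side tends to $0$. On the right-hand side, dominated convergence applies and only the term $k_0$ survives. Its limit is
\[
\frac{P(p,s_*,\theta_{k_0})}{\omega(p,s_*,\theta_{k_0})\,(s_*+2\pi\ii k_0)^2}\ne0,
\]
a contradiction.
\end{proof}

\subsection{Generic failure of analyticity}

We use the following case of the two-constants theorem \cite[Section 4.3]{R}, obtained by applying it to two half-discs. Every disc $D'$ with real centre contains a concentric disc $D''$ with this property: if $g$ is holomorphic on $D'$, with $|g|\le b_2$ on $D'$ and $|g|\le b_1\le b_2$ on $D'\cap\R$, then $|g|\le b_1^{2/3}b_2^{1/3}$ on $D''$.

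\begin{proof}[Proof of Theorem \ref{thm:counter}]
The laws $\mu$ on $\N$ with $\int\psi\,d\mu<\infty$ form a complete metric space for the distance $\int\psi\,d|\mu-\mu'|$. Write $f_\mu(p)=C((1-p)\mu+p\delta_M)$. Let $D$ be an open disc with rational real centre and rational radius, such that $\overline D\cap\R\subset(0,1)$, and let $n\in\N$. Let $\mathcal F_{D,n}$ be the set of $\mu$ for which $f_\mu$ extends from $D\cap\R$ to a holomorphic function on $D$ bounded by $n$. This set is closed, by Theorem \ref{thm:cont} and Montel's theorem. If $f_\mu$ is analytic at some point of $(0,1)$, then $\mu$ belongs to one of these countably many sets. By Baire's theorem, it suffices to show that each of them has empty interior.

Suppose that $\mathcal F_{D,n}$ has an interior point $\mu$. By density, we may assume that $\mu$ is finitely supported and that $\mu(\{1\})>0$. There is a small $\varepsilon_0>0$ such that
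\[
\mu_\varepsilon=(1-\varepsilon)\mu+\varepsilon\delta_x\in\mathcal F_{D,n}\qquad\text{for all }x\in\N\text{ and }0<\varepsilon\le\varepsilon_x:=\varepsilon_0/\psi(x).
\]
We have $(1-p)\mu_\varepsilon+p\delta_M=(1-t)\nu_q+t\delta_x$ when
\[
p=\frac{(1-\varepsilon)q}{1-\varepsilon q},\qquad t=\frac{\varepsilon(1-q)}{1-\varepsilon q}.
\]
With these values, set $g_\varepsilon(q)=(f_{\mu_\varepsilon}(p)-f_\mu(q))/t$. Let $D'$ be the disc concentric with $D$ of half its radius. If $\varepsilon_0$ is small enough, $g_\varepsilon$ is holomorphic on $D'$ and $|g_\varepsilon|\le K/\varepsilon$ there. By Lemma \ref{lem:response}, $|g_\varepsilon-J_x|\le K\varepsilon x^4$ on $D'\cap\R$ for large $x$. The constants depend on neither $x$ nor $\varepsilon$. The two-constants theorem gives
\[
|g_\varepsilon-g_{\varepsilon/2}|\le Kx^4\varepsilon^{1/3}\quad\text{on }D''.
\]
Summing over $\varepsilon=2^{-j}\varepsilon_x$, $j\ge0$, we find that $J_x$ extends holomorphically to $D''$, with $|J_x|\le K(\psi(x)+x^4)=\e^{o(x)}$. This contradicts Lemma \ref{lem:growth}.
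\end{proof}

\end{document}
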